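# Limit laws for the largest eigenvalues of a real non-central Wishart matrix with arbitrary mean and covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit law of the largest eigenvalues of a real non-central Wishart matrix without regularity assumptions on the mean, the covariance or the ratio of the dimensions. One explicit ratio of Lindeberg type controls the distance to the Tracy–Widom law, uniformly in all parameters. When finitely many directions are critical, the limit is a Bloemendal–Virág law with explicit parameters. The same results hold for Roy's largest root under non-centrality of any rank. The proof extracts the stochastic Airy operator by stochastic localization, and uses neither an eigenvalue density nor a local law.

*Keywords:* Euler characteristic method, real non-central Wishart distribution, Roy's largest root, stochastic Airy operator. *MSC:* 62H10, 60B20.

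## 1. Introduction

Let $V$ be an $m\times n$ matrix of independent standard normal variables, let $\Sigma$ be positive definite, and let $M\in\mathbb R^{m\times n}$. The matrix
$$W=\Xi\Xi^\top,\qquad \Xi=M+\Sigma^{1/2}V,$$
has the real non-central Wishart distribution $\mathcal W_m(n,\Sigma;\Omega)$ with $\Omega=\Sigma^{-1}MM^\top$. Denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\cdots$. The upper tail of $\lambda_1$ is the power function of the largest root test.

The classical expressions for this tail are series in zonal or invariant polynomials. For $\Omega=0$ it can be evaluated by the holonomic gradient method [9]. For general $(\Sigma,\Omega)$, Takayama, Jiu, Kuriki and Zhang [20] approximate it by an expected Euler characteristic, which equals
$$\Pr(\lambda_1\ge x)-\Pr(\lambda_2\ge x)+\Pr(\lambda_3\ge x)-\cdots. \tag{1}$$
They give an integral formula in every dimension and, in the non-central case, evaluate it for $m=n=2$.

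In high dimension one looks for a limit law instead. The Tracy–Widom limit is due to Johnstone [11] for $\Sigma=I$ and $M=0$. It was extended to general $\Sigma$ by El Karoui [8] (complex case) and by Lee and Schnelli [16], and to general $M$ with white noise by Zhang and Pan [21]; see also [6]. The closest result to ours is that of Hu, Hu and Bai [10], who allow $\Sigma$ and $MM^\top$ not to commute and prove local laws and the Tracy–Widom limit. These extensions assume that the spectral edge is regular, which excludes the phase transition of Baik, Ben Arous and Péché [2]. Bloemendal and Virág [3, 4] described that transition for real matrices that are bounded-rank perturbations of white ones.

In this paper we remove the regularity assumption and treat the transition for arbitrary $\Sigma$ and $M$. For real $\alpha,y$, put
$$K=\begin{pmatrix}\Sigma^{-1}-\alpha I_m&-\Sigma^{-1/2}M\\-M^\top\Sigma^{-1/2}&yI_n\end{pmatrix},\qquad K^{-1}=\begin{pmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{pmatrix}.$$
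The centering is the value of a convex program in two variables, a form of Lehner's formula [17]:
$$x_+=\min\{y+\operatorname{tr}G_{11}:\ K\succ0,\ \operatorname{tr}G_{22}\le\alpha\}. \tag{2}$$
At a minimizer, set
$$\theta=\Big(\frac{\operatorname{tr}G_{22}^2}{\operatorname{tr}G_{11}^2}\Big)^{1/4},\qquad H=\begin{pmatrix}\theta G_{11}&G_{12}\\G_{21}&\theta^{-1}G_{22}\end{pmatrix}, \tag{3}$$
and let $h_1\ge h_2\ge\cdots$ be the eigenvalues of $H$. We shall see that $\sum_i h_i^2=2$.

To describe the limits, fix $r\ge0$ and $w\in\mathbb R^r$, and put $k=\max(r,1)$. Let $B$ be a symmetric $k\times k$ Brownian motion whose entries have variance $2v$ on the diagonal and $v$ off it at time $v$. The stochastic Airy operator on $L^2(\mathbb R_+,\mathbb R^k)$ is
$$-\frac{d^2}{dv^2}+kv+\sqrt2\,B'_v,$$
with boundary condition $f'(0)=\operatorname{diag}(w)f(0)$ if $r\ge1$, and $f(0)=0$ if $r=0$. Almost surely it has discrete spectrum $\Lambda_1\le\Lambda_2\le\cdots$, given by the min–max principle [4, 18]. For $r=0$, the variable $-\Lambda_j$ has the continuous limit law of the $j$-th largest GOE eigenvalue. In particular $-\Lambda_1$ has the Tracy–Widom law.

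**Theorem 1.** *Let $r=0$ and $\eta=(\sum_i h_i^3)^{1/3}$. For each $j$ there is a function $\varpi_j$, with $\varpi_j(\epsilon)\to0$ as $\epsilon\to0$, such that for all $m,n\ge j$ and all $\Sigma,M$,*
$$\sup_u\Big|\Pr\Big(\frac{\theta(\lambda_j-x_+)}{\eta}\le u\Big)-\Pr(-\Lambda_j\le u)\Big|\le\varpi_j\Big(\frac{h_1}{\eta}\Big).$$

So the Tracy–Widom law holds whenever no single term carries a fixed share of $\sum_i h_i^3$. The next theorem describes what happens when finitely many terms do.

**Theorem 2.** *Fix $r\ge0$ and put $\eta^3=\operatorname{tr}H^3-\sum_{i\le r}h_i^3$. Consider a sequence of parameters $(m,n,\Sigma,M)$ along which*
$$h_{r+1}/\eta\to0,\qquad h_i/\eta\to q_i\in(0,\infty)\quad(i\le r). \tag{4}$$
*Set $\sigma=\frac12\sum_{i\le r}q_i^2$ and $w_i=1/q_i-\sigma$. Then, for every fixed $j$,*
$$\frac{\theta(\lambda_j-x_+)}{\eta}\ \Rightarrow\ \xi_j:=-\Lambda_j-\sum_{i\le r}q_i-\sigma^2. \tag{5}$$

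We obtain no rate of convergence and no joint law of several eigenvalues. Sequences with infinitely many critical directions are not treated.

The operator limits in [3, 4, 18] come from a banded form that depends on orthogonal invariance; Kwak [15] recently obtained such a limit for Wigner matrices. The present model has in general no invariance. We therefore reveal the noise continuously along a moving frame of $k$ vectors, and keep the revealed part in a growing block Jacobi matrix. The construction draws on Eldan's stochastic localization [7], Bolthausen's conditioning argument [5], and the method of random characteristics [1, 19].

Section 2 proves a limit theorem for the number of negative eigenvalues of a general deformed Gaussian matrix. Section 3 deduces Theorems 1 and 2 and the limit of (1). Section 4 treats Roy's largest root. The two stochastic lemmas are proved in Appendices A and B, and Appendix C evaluates the constants in the central case.

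## 2. Limit law of an index

We write $\operatorname{ind}$ for the number of negative eigenvalues, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the Schatten norms. Let $P_1,P_2$ be the coordinate projections of $\mathbb R^m\oplus\mathbb R^n$, and let $J=P_1-P_2$. Set
$$\mathcal V=\begin{pmatrix}0&V\\V^\top&0\end{pmatrix},\qquad \mathcal S(A)=\operatorname{tr}(P_2A)P_1+\operatorname{tr}(P_1A)P_2,\qquad \mathcal T(A)=P_1A^\top P_2+P_2A^\top P_1.$$
Then $\mathrm E[\mathcal VA\mathcal V]=\mathcal S(A)+\mathcal T(A)$, and $\mathcal T$ is a contraction in every Schatten norm. We call $Z=z_1P_1+z_2P_2$ *block scalar* and write $\langle Z\rangle=z_1+z_2$.

For a symmetric $G$, put $c_{ij}=c_{ij}(G)=\operatorname{tr}(P_iGP_jG)$ and $\nu=\mathcal S(G^2)$. Since $\operatorname{tr}(P_iG^2)=c_{ii}+c_{12}$, we have
$$\mathcal S(GJG)=(1-2c_{11})J+O(\|\nu-I\|). \tag{6}$$

**Theorem 3.** *Consider a sequence of symmetric matrices $D$ and block scalar matrices $Z$ such that $H=(D-Z)^{-1}$ exists. Let $h_1,\dots,h_r$ be positive eigenvalues of $H$ with orthonormal eigenvectors $e_i$. Put $G=H-\sum_{i\le r}h_ie_ie_i^\top$ and $\eta^3=\operatorname{tr}G^3$. Suppose that $\eta>0$ and that, for fixed $u\in\mathbb R$ and $c_0,C_0>0$,*

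1. *$Z=\mathcal S(H)+u\eta P_2$, $\ \mathcal S(H^2)=I$, and $c_{11}(H)\ge c_0$;*
2. *$\|G\|/\eta\to0$, $\ \operatorname{tr}|G|^3\le C_0\eta^3$, and $h_i/\eta\to q_i\in(0,\infty)$.*

*Define $\xi_j$ by (5). If $u$ is not an atom of any $\xi_j$, then*
$$\operatorname{ind}(D-\mathcal V)-\operatorname{ind}H\ \Rightarrow\ \#\{j:\xi_j>u\}.$$

Note that $\eta^3\le\|G\|\operatorname{tr}G^2=o(\eta)$, so $\eta\to0$.

A *state* of $D$ consists of a block scalar $Z$, an $(m+n)\times k$ matrix $U$, and an invertible symmetric matrix
$$\mathbb G=\begin{pmatrix}G&\mathbb U\\ \mathbb U^\top&-\mathbb Q\end{pmatrix},\qquad \mathbb U=(0,\dots,0,U),$$
such that the upper left block of $\mathbb G^{-1}$ is $D-Z$. The order $d$ of $\mathbb Q$ is a multiple of $k$. If $d=0$, then $\mathbb G=G$ and $U$ is merely carried along. Put
$$s=Z-\mathcal S(G),\qquad \iota=\operatorname{ind}\mathbb G-d.$$
Then
$$\operatorname{ind}(D-Z)=\iota+\operatorname{ind}\mathbb Q. \tag{7}$$
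For invertible $\mathbb Q$ this is the inertia formula for a Schur complement. In general, replace $\mathbb Q$ by $\mathbb Q+\epsilon I$ with small $\epsilon>0$. This increases both $\mathbb Q$ and $D-Z$ slightly, so it changes neither index.

Three operations preserve $\iota$ and the law of $\operatorname{ind}(D-\mathcal V)$.

*Shift.* Let $\zeta$ be block scalar with $\|G\|\|\zeta\|<1$. Replace $Z$ by $Z+\zeta$, and subtract $\zeta$ from the upper left block of $\mathbb G^{-1}$. By Woodbury's formula, $G$ and $U$ are multiplied on the left by $(I-G\zeta)^{-1}$, and the last block of $\mathbb Q$ decreases by $U^\top\zeta(I-G\zeta)^{-1}U$.

*Rescaling.* For $E=e^{\vartheta J}$, replace $(D,Z,G,U)$ by $(E^{-1}DE^{-1},E^{-2}Z,EGE,EU)$. We have $E^{-1}\mathcal VE^{-1}=\mathcal V$. The quantities $(s,c_{11},c_{22},c_{12})$ become $(E^{-2}s,e^{4\vartheta}c_{11},e^{-4\vartheta}c_{22},c_{12})$.

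*Extension.* Regard $\mathbb G$ as a quadratic form in $y\in\mathbb R^{m+n}$ and $d$ border variables. Let $f$ be the last block of these, with $f=0$ if $d=0$. For $\gamma>0$, introduce a new variable $f_+\in\mathbb R^k$ and subtract $\gamma^{-1}|f_+-f-\gamma U^\top y|^2$. The new form is congruent to $\mathbb G\oplus(-\gamma^{-1}I_k)$ by a substitution fixing $y$, so it is a state of $D$ with the same $\iota$. In it, $G$ is replaced by $G-\gamma UU^\top$, the matrix $U$ is unchanged, and $\mathbb Q$ gains the term $\gamma^{-1}|f_+-f|^2$.

We call a sequence of states *admissible with parameters $(u,\sigma)$* if
$$\|G\|=o(\eta),\quad \operatorname{tr}G^3=(1+o(1))\eta^3,\quad \operatorname{tr}|G|^3\le(C_0+o(1))\eta^3,\quad c_{11}\ge c_0-o(1),$$
$$U^\top U\to I,\quad \|s\|=O(\eta),\quad \|\nu-I\|=O(\eta^2),\quad \frac{\langle s\rangle}{\eta}\to u,\quad \frac{2-\operatorname{tr}G^2}{2\eta^2}\to\sigma .$$

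**Lemma 1.** *Let the states be admissible with parameters $(u,\sigma)$, and fix $a\in\mathbb R$. A shift followed by a rescaling produces admissible states with*
$$s=\tfrac12(u+2a\sigma-a^2)\eta I+o(\eta),\qquad \nu=I-(\sigma-a)\eta^2I+o(\eta^2).$$
*The last block of $\mathbb Q$ decreases by $(aI+o(1))/\eta$.*

**Proof.** Shift by $\zeta=(a/\eta)I+bJ$ with $b=O(\eta)$. Since $\|G\|\|\zeta\|\to0$ and $\operatorname{tr}G^4=o(\eta^4)$, the Neumann series and (6) give the new values
$$s'=s+\frac a\eta(I-\nu)-\frac{a^2}{\eta^2}\mathcal S(G^3)+2c_{11}bJ+o(\eta),\qquad \nu'=\nu+\frac{2a}\eta\mathcal S(G^3)+o(\eta^2).$$
The first three terms of $s'$ are $O(\eta)$, so $b=O(\eta)$ can be chosen to cancel their component along $J$.

Next rescale so that $c_{11}=c_{22}$. This needs only $\vartheta=O(\eta^2)$, changes $\operatorname{tr}G^2$ by $O(\eta^4)$, and makes $\nu$ a multiple of $I$. Applying $\langle\cdot\rangle$ to the two expansions gives the stated values. The other conditions persist because $G$ changes by $o(\eta)$ in $\|\cdot\|_3$ and by $o(1)$ in $\|\cdot\|_2$, while $U$ changes by $o(1)$. ∎

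The next lemma produces the stochastic Airy operator on a finite interval.

**Lemma 2.** *Let the states be admissible with parameters $(u,0)$, with $\nu=I+o(\eta^2)$, $d=r$ and $\mathbb Q=Q$. Fix an integer $\ell\ge1$. There is a random matrix $D'$, independent of $\mathcal V$, such that $\operatorname{ind}(D'-\mathcal V)$ has the law of $\operatorname{ind}(D-\mathcal V)$. On events of probability tending to one, $D'$ has a state with the same $\iota$, admissible with parameters $(u+k\ell,0)$, for which*
$$\eta\,\mathbb Q(f)=\eta f_0^\top Qf_0+\sum_{i=1}^{p}\Big\{\frac{|f_i-f_{i-1}|^2}{\delta}+f_i^\top\big(Y(i\delta)-Y((i-1)\delta)\big)f_i\Big\}. \tag{8}$$
*Here $p\delta=\ell$, $\delta\to0$, and $f_0=0$ if $r=0$. The process $Y$ starts at $0$ and converges in law in $C[0,\ell]$ to $\sqrt2B_v+(uv+kv^2/2)I$.*

The last lemma shows that the unrevealed noise contributes only a boundary term.

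**Lemma 3.** *Let $\rho\ge1$, $\eta>0$ and $\mu=\rho\eta^2\le1/8$. Suppose that a state with $d\ge k$ satisfies*
$$\operatorname{tr}|G|^3\le C_1\eta^3,\qquad \|U\|\le2,\qquad \|s\|\le\eta,\qquad \tfrac12\mu I\preceq I-\nu\preceq2\mu I.$$
*Then, with probability at least $1-C\rho^{-1/2}$,*
$$\operatorname{ind}(D-\mathcal V)=\iota+\operatorname{ind}(\mathbb Q+\Upsilon),$$
*where $\Upsilon$ is a random symmetric matrix supported on the last block and $\|\Upsilon\|\le1/\eta$. The constant $C$ depends only on $k$ and $C_1$.*

**Proof of Theorem 3.** Start from the state with $U=(e_1,\dots,e_r)$ and $\mathbb Q=\operatorname{diag}(1/h_i)$. If $r=0$, let $U$ be any unit vector. By (7), $\iota=\operatorname{ind}H$. The states are admissible with parameters $(u+\sum q_i,\sigma)$.

We make four steps.

1. Apply Lemma 1 with $a=\sigma$. The parameters become $(u',0)$, where $u'=u+\sum q_i+\sigma^2$. Moreover $\nu=I+o(\eta^2)$, and the new border block $Q$ satisfies $\eta Q\to\operatorname{diag}(w)$.
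2. Apply Lemma 2 with a large integer $\ell$.
3. Apply Lemma 1 with $a=-\rho$, where $\rho=(u'+k\ell)^{1/2}$. Now $s=o(\eta)$ and $I-\nu=\rho\eta^2I+o(\eta^2)$, and the last block of $\mathbb Q$ has increased by $(\rho I+o(1))/\eta$.
4. Apply Lemma 3 with $C_1=2C_0$.

For $\rho\ge2$, the last two steps together add a positive semidefinite matrix to the last block of (8). Hence $\operatorname{ind}(D-\mathcal V)-\operatorname{ind}H$ has the law of a variable $\mathcal I$ such that
$$\operatorname{ind}\big(\mathbb Q|_{f_p=0}\big)\le\mathcal I\le\operatorname{ind}\mathbb Q \tag{9}$$
with probability at least $1-C\rho^{-1/2}-o(1)$. Here $\mathbb Q$ is the form (8), and $C$ does not depend on $\ell$.

Identify $(f_i)$ with its piecewise linear interpolation on $[0,\ell]$. By summation by parts, the potential term of (8) equals
$$f(\ell)^\top Y(\ell)f(\ell)-2\int_0^\ell f(v)^\top Y(\delta\lfloor v/\delta\rfloor)f'(v)\,dv.$$
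In a Skorokhod coupling, (8) therefore differs by $o(1)\|f\|_{H^1}^2$ from
$$\mathcal Q_\ell(f)=f(0)^\top\operatorname{diag}(w)f(0)+\int_0^\ell\big(|f'|^2+(u'+kv)|f|^2\big)dv+\sqrt2\int_0^\ell f^\top dB\,f,$$
with $f(0)=0$ if $r=0$.

Let $N_\ell^-$ be the number of negative eigenvalues of $\mathcal Q_\ell$ under the condition $f(\ell)=0$. Let $N_\ell^+$ be the number of nonpositive eigenvalues with a free right end. Interpolating test functions shows that the left side of (9) is eventually at least $N_\ell^-$. The form $\mathcal Q_\ell$ is $H^1$-coercive on the complement of its nonpositive eigenspace, so the right side is eventually at most $N_\ell^+$.

It remains to show that, almost surely, both numbers equal
$$N=\#\{j:\Lambda_j+u'<0\}=\#\{j:\xi_j>u\}$$
for large $\ell$. On an interval $[i,i+1]$, integration by parts bounds the noise term by a constant times $\operatorname{osc}(B)(\|f\|^2+\|f\|\|f'\|)$, with $L^2$ norms over that interval. The oscillation is almost surely $O(\sqrt{\log(2+i)})$. So the noise and boundary terms together are at most
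$$\tfrac12\int_0^\ell(|f'|^2+v|f|^2)\,dv+C'\int_0^\ell|f|^2dv$$
in absolute value, with a random $C'$ independent of $\ell$. Compactly supported functions are thus a form core for $\mathcal Q_\infty$, and $N_\ell^-=N$ for large $\ell$.

For $N_\ell^+$, choose $\chi^2+\tilde\chi^2=1$ with $\chi=1$ on $[0,\ell/2]$, $\chi(\ell)=0$, and derivatives $O(1/\ell)$. Then
$$\mathcal Q_\ell(f)=\mathcal Q_\infty(\chi f)+\mathcal Q_\ell(\tilde\chi f)-\int(\chi'^2+\tilde\chi'^2)|f|^2,$$
and $\mathcal Q_\ell(\tilde\chi f)\ge(\ell/4-|u'|-C')\|\tilde\chi f\|^2$. For large $\ell$, if $f\ne0$ and $\mathcal Q_\ell(f)\le0$, it follows that $\chi f\neq0$ and $\mathcal Q_\infty(\chi f)\le O(\ell^{-2})\|\chi f\|^2$. Hence $N_\ell^+\le\#\{j:\Lambda_j+u'\le O(\ell^{-2})\}$. This equals $N$ for large $\ell$, because almost surely no $\Lambda_j$ equals $-u'$. Letting $\ell\to\infty$ in (9) completes the proof. ∎

## 3. The case of the Wishart matrix

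**Proof of Theorems 1 and 2.** The program (2) is feasible for small $\alpha>0$ and large $y$. On a sublevel set, $\alpha$, $y$ and $\operatorname{tr}K^{-1}$ are bounded. Such a set is therefore compact, and the minimum is attained.

Write $c_{ij}=c_{ij}(K^{-1})$. The Fritz John conditions give $\kappa_0,\kappa_1\ge0$, not both zero, with
$$\kappa_0c_{11}=\kappa_1(1-c_{12}),\qquad \kappa_0(1-c_{12})=\kappa_1c_{22}.$$
As $c_{11},c_{22}>0$, both multipliers are positive. Thus $\operatorname{tr}G_{22}=\alpha$ and $1-c_{12}=\sqrt{c_{11}c_{22}}$. By (3),
$$c_{11}(H)=c_{22}(H)=1-c_{12}(H),$$
that is, $\mathcal S(H^2)=I$. Since $H\succ0$, we have $\operatorname{tr}(HJHJ)\ge0$, which gives $c_{11}(H)\ge1/2$.

Now let
$$D(x)=\begin{pmatrix}\Sigma^{-1}&-\Sigma^{-1/2}M\\-M^\top\Sigma^{-1/2}&xI_n\end{pmatrix}.$$
The Schur complement of $\Sigma^{-1}$ in $D(x)-\mathcal V$ is $xI-\Xi^\top\Xi$. So, for $j\le\min(m,n)$, the event $\lambda_j>x$ is the event $\operatorname{ind}(D(x)-\mathcal V)\ge j$.

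Take $x=x_++u\eta/\theta$ and $Z=\alpha P_1+(x-y)P_2$. Then $D(x)-Z=K$ and $Z-\mathcal S(K^{-1})=(x-x_+)P_2$. Rescaling with $e^{2\vartheta}=\theta$ turns $K^{-1}$ into $H$, and turns this difference into $u\eta P_2$. Theorem 3 applies with $c_0=1/2$, $C_0=1$ and $\operatorname{ind}H=0$.

Hölder's inequality applied to $\operatorname{tr}(P_iH^2)=1$ gives
$$\operatorname{tr}H^3\ge\min(m,n)^{-1/2}, \tag{10}$$
so $\min(m,n)\to\infty$. This proves Theorem 2.

If Theorem 1 failed, there would be a sequence with $h_1/\eta\to0$ along which the supremum stays bounded below. That contradicts Theorem 2 with $r=0$, since the limit law is continuous. ∎

**Example 1.** By (10), the Tracy–Widom law holds whenever $h_1=o(\min(m,n)^{-1/6})$. For comparison, $h_1=\min(m,n)^{-1/2}$ in the white central case.

**Example 2.** Let $\Sigma=\Sigma_0\otimes I_l$ and $M=M_0\otimes I_l$. Every eigenvalue of $H$ has multiplicity at least $l$, so $h_1/\eta\le l^{-1/3}$. The Tracy–Widom approximation is therefore valid as $l\to\infty$, uniformly over all $\Sigma_0$ and $M_0$. Their sizes, norms, condition numbers and relative eigenvectors are unrestricted.

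The sum (1) is the probability that the number of eigenvalues above $x$ is odd. Theorem 3 therefore gives its limit as well.

**Corollary 1.** *Assume (4). Let $x=x_++u\eta/\theta$, where $u$ is not an atom of any $\xi_j$, and put $N_u=\#\{j:\xi_j>u\}$. Then the expected Euler characteristic (1) converges to $\Pr(N_u\text{ is odd})$. Its error as an approximation to $\Pr(\lambda_1\ge x)$ converges to $\Pr(N_u\in\{2,4,\dots\})$.*

For $r=0$ these limits do not depend on $\Sigma$ or $M$. They coincide with the limits for the white central matrix, which were studied by Kuriki [14].

## 4. The case of Roy's largest root

In the canonical form of multivariate analysis of variance, one observes $\Xi_1=M+V_1$ and $\Xi_2=V_2$. Here $V_1$ and $V_2$ are independent standard Gaussian matrices of sizes $m\times n_1$ and $m\times n_2$, with $n_2>m$. Roy's statistic is the largest of the roots $b_1\ge b_2\ge\cdots$ of
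$$\det\big(\Xi_1\Xi_1^\top-b(\Xi_1\Xi_1^\top+\Xi_2\Xi_2^\top)\big)=0.$$
Its null limit is due to Johnstone [12], and rank-one alternatives were studied by Johnstone and Nadler [13]. We allow any $M$.

Put $n=n_1+n_2$ and
$$K=K_+\oplus(y-1)I_{n_2},\qquad K_+=\begin{pmatrix}-\alpha I_m&-M\\-M^\top&yI_{n_1}\end{pmatrix}.$$
Split $K^{-1}$ into blocks of orders $m$ and $n$. Define $x_+$ by (2), with $K\succ0$ replaced by the two conditions $K_+\succ0$ and $y<1$. At a minimizer, define $\theta$, $H$, $h_i$ and $\eta$ as in (3) and Theorem 2.

**Theorem 4.** *Suppose that $\limsup m/n_2<1$, that $\eta>0$, and that (4) holds. Then $\theta(b_j-x_+)/\eta\Rightarrow\xi_j$ for every fixed $j$.*

**Proof.** Take $y=1-\epsilon$ and $\alpha=-m'/\epsilon$, with $m<m'<n_2$. For small $\epsilon$ this point is feasible and has objective value below $1$. On the corresponding sublevel set, $1-y$ is bounded below, and $\alpha$ and $\operatorname{tr}K_+^{-1}$ are bounded. So the minimum is attained, and the Fritz John argument of Section 3 gives $\operatorname{tr}G_{22}=\alpha$ and $\mathcal S(H^2)=I$.

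We have $H=H_+\oplus(-h_-I_{n_2})$, where $H_+\succ0$ and $h_-=1/(\theta(1-y))$. From $\operatorname{tr}(P_2H^2)=1$ we get $h_-\le n_2^{-1/2}$. The inequality $\operatorname{tr}(H_+JH_+J)\ge0$ again gives $c_{11}(H)\ge1/2$.

Let $A_+$ be the sum of the cubes of the eigenvalues of $H_+$ other than the first $r$. Then $\eta^3\le A_+\le2h_{r+1}=o(\eta)$. Hence $\eta$, $h_1$ and $A_+$ tend to $0$. Hölder's inequality gives $A_+\ge(1-o(1))m^{-1/2}$, so $m\to\infty$. On the other hand, $n_2h_-^3\le n_2^{-1/2}$. Since $\eta^3=A_+-n_2h_-^3$ and $\limsup m/n_2<1$, both $A_+$ and $n_2h_-^3$ are $O(\eta^3)$. In particular $h_-=o(\eta)$, and condition 2 of Theorem 3 holds.

Next, $1/h_1\le\operatorname{tr}(P_1H)\le\sqrt m$. Therefore $\theta x_+\ge1/h_1$ and $\theta(1-x_+)\ge\sqrt{n_2}-\sqrt m$. So $x=x_++u\eta/\theta$ eventually lies in $(0,1)$. Put
$$D(x)=\begin{pmatrix}0&-M\\-M^\top&xI_{n_1}\end{pmatrix}\oplus(x-1)I_{n_2},\qquad V=(V_1,V_2).$$
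Eliminating the last $n$ coordinates gives $\operatorname{ind}(D(x)-\mathcal V)=n_2+\#\{j:b_j>x\}$. Since $\operatorname{ind}H=n_2$, Theorem 3 applies with $Z=\alpha P_1+(x-y)P_2$ and the rescaling of Section 3. ∎

## Appendix A. Proof of Lemma 2

**The flow.** Write $U_1,U_2$ for the upper and lower blocks of $U$. Put
$$L^0=UU^\top+JUU^\top J=2U_1U_1^\top\oplus2U_2U_2^\top,\qquad L=L^0+\vartheta J,\qquad \vartheta=-\frac{\operatorname{tr}(JL^0G^2)}{\operatorname{tr}G^2}.$$
This choice of $\vartheta$ makes $\mathcal S(LG^2)=cI$ with $c=\frac12\operatorname{tr}(LG^2)$.

Let $\beta_1,\beta_2$ be independent standard Brownian matrices of sizes $k\times n$ and $m\times k$. Let $d\mathcal N$ be symmetric, with zero diagonal blocks and upper right block $2(U_1d\beta_1+d\beta_2U_2^\top)$. Computing block by block gives $d\mathcal N\,A\,d\mathcal N=\mathcal C(A)\,dt$, where
$$\mathcal C(A)=2L^0\mathcal S(A)+2\mathcal S(L^0A)+2\big(L^0\mathcal T(A)+\mathcal T(A)L^0\big).$$
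Because $J\mathcal S(A)+\mathcal S(JA)=0$, we may replace $L^0$ by $L$ simultaneously in the first two terms.

We run the equations
$$dD=(LD+DL)\,dt+d\mathcal N,\qquad dZ=-2\mathcal S(LG)\,dt$$
up to a stopping time $\tau\le T=\ell/\eta^2$, specified below.

Then $\operatorname{ind}(D_\tau-\mathcal V)$ has the law of $\operatorname{ind}(D_0-\mathcal V)$. To see this, solve $\dot E=LE$ with $E(0)=I$, write $E=E_1\oplus E_2$, and put $F_i=(E_i^\top E_i)^{-1}$. The process $E^{-1}DE^{-\top}-D_0$ is a martingale with zero diagonal blocks. Its upper right block has quadratic variation $I\otimes I-F_1\otimes F_2$, the terms in $\vartheta$ cancelling. The upper right block of $E^{-1}\mathcal VE^{-\top}$ has conditional covariance $F_1\otimes F_2$. Optional stopping, applied to the characteristic function, shows that $E_\tau^{-1}(D_\tau-\mathcal V)E_\tau^{-\top}$ has the law of $D_0-\mathcal V$. Congruence preserves the index.

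The state follows $D$ if $\mathbb K=\mathbb G^{-1}$ solves
$$d\mathbb K=(L\mathbb K+\mathbb KL+2LZ)\,dt+d\mathcal N-dZ,$$
where smaller matrices are padded with zeros. Set
$$\Gamma=-2Ls+2\big(L^0\mathcal T(G)+\mathcal T(G)L^0\big).$$
By Itô's formula, the equation for $\mathbb K$ is equivalent to
$$\begin{aligned}dG&=-G\,d\mathcal N\,G+(-GL-LG+G\Gamma G)\,dt,\\ dU&=-G\,d\mathcal N\,U+(-LU+G\Gamma U)\,dt,\\ d\mathbb Q_{\rm last}&=U^\top d\mathcal N\,U-U^\top\Gamma U\,dt,\end{aligned}\tag{11}$$
with the other blocks of $\mathbb G$ constant. We take (11) as the definition of the flow. The equation for $\mathbb K$ is linear and does not explode, so $\mathbb G$ stays invertible and $\iota$ is constant.

At each time $i\delta/\eta^2$, for $0\le i<p$, we perform an extension with $\gamma=\eta\delta$. This produces (8), where $Y(v)$ is $\eta$ times the integral of the last line of (11) up to time $v/\eta^2$.

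**The stopping time.** Choose $\epsilon\to0$ so slowly that $\eta\le\epsilon^3$ and, at time $0$,
$$\operatorname{tr}G^4\le\epsilon^5\eta^4,\quad |\operatorname{tr}G^3-\eta^3|\le\epsilon^2\eta^3,\quad \|\nu-I\|\le\epsilon\eta^2,\quad \|U^\top U-I\|\le\epsilon.$$
Let $C_2=1+3k\ell+\sup\|s(0)\|/\eta$, the supremum being over the sequence. Let $\tau$ be the minimum of $T$ and the first time at which one of the following fails:
$$\begin{gathered}\operatorname{tr}G^4<\epsilon^4\eta^4,\quad |\operatorname{tr}G^3-\eta^3|<\epsilon^{3/2}\eta^3,\quad \operatorname{tr}|G|^3<2C_0\eta^3,\quad c_{11}>c_0/2,\\ \|\nu-I\|<\epsilon^{1/2}\eta^2,\quad \|s\|<C_2\eta,\quad \|U^\top U-I\|<\epsilon^{1/4}.\end{gathered}\tag{12}$$

For fixed $m$ and $n$, the stopped process $(G,U,Z)$ is bounded and has bounded coefficients. In Itô's formula we may therefore replace the extension jumps by the additional drift $-\eta^3UU^\top dt$ in $dG$. The cost is a Riemann sum error whose supremum tends to $0$ in $L^1$ as $\delta\to0$. For each member of the sequence we choose $\delta\le\eta$ so small that this error is below $\eta^{10}$ for the finitely many functionals used below. We omit it from now on.

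Constants may depend on $k,\ell,c_0,C_0,C_2$. Before $\tau$ we have $\|G\|\le\epsilon\eta$, $\|L^0\|_1=O(1)$ and $|\vartheta|=O(\|G\|^2)$. This gives four estimates.

- A trace containing $j\ge2$ factors $G$, one factor $L$ and otherwise bounded factors is $O(\|G\|^j)$. With $\Gamma$ in place of $L$ it is $O(\eta\|G\|^j)$.
- $\mathcal C(A)=2L^0\mathcal S(A)+O(\|A\|)$ in operator norm.
- The martingale $\int\operatorname{tr}(A\,d\mathcal N)$ has diffusion coefficient $O(\|A\|)$.
- A process with drift $O(a)$ and diffusion coefficient $O(b)$ moves by $O_P(a\eta^{-2}+b\eta^{-1})$ on $[0,\tau]$.

**Traces of degree at most three.** The choice of $dZ$ gives
$$ds=\mathcal S(G\,d\mathcal N\,G)-\mathcal S(G\Gamma G)\,dt+\eta^3\mathcal S(UU^\top)\,dt. \tag{13}$$
The first two terms contribute $O_P(\epsilon^2\eta)$. The last has norm at most $2k\eta^3$, and it increases $\langle s\rangle$ at rate $(k+o(1))\eta^3$.

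The Itô term of $G^2$ is $G\mathcal C(G^2)G$. Using $\mathcal S(LG^2)=cI$, we find that $\nu$ has drift
$$2c(\nu-I)+2\mathcal S\big(GL(\nu-I)G\big)+O(\epsilon\eta^4)=O(\epsilon\eta^4)$$
and diffusion coefficient $O(\epsilon^3\eta^3)$. So $\nu$ moves by $O_P(\epsilon\eta^2)$. The quantity $c_{11}$ has drift $O(\epsilon^2\eta^2)$ and diffusion coefficient $O(\epsilon^3\eta^3)$, so it moves by $O_P(\epsilon^2)$.

The Itô term of $\operatorname{tr}G^3$ is $3\operatorname{tr}(G^3\mathcal C(G^2))$. Its drift is therefore
$$6\operatorname{tr}\big(G^3L^0(\nu-I)\big)-6\vartheta\operatorname{tr}(JG^3)+O(\epsilon^2\eta^5)=O(\epsilon^2\eta^5),$$
and its diffusion coefficient is $O(\epsilon^4\eta^4)$. So it moves by $O_P(\epsilon^2\eta^3)$.

The function $\varphi(x)=|x|^3$ is $C^2$, and $(\varphi'(x)-\varphi'(y))/(x-y)\le3(|x|+|y|)$. By the divided difference formula for the Hessian of a trace function, if $G$ has martingale part $\pm G\,dX\,G$, then
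$$\text{the Itô term of }\operatorname{tr}|G|^3\text{ is at most }3\operatorname{tr}\big(|G|^3\,dX\,G^2\,dX\big). \tag{14}$$
The computation for $\operatorname{tr}G^3$ thus shows that $\operatorname{tr}|G|^3$ increases by at most $O_P(\epsilon^2\eta^3)$.

**The frame.** Let $\Pi_i=U^\top P_iU$ and $\Delta=\Pi_1-\Pi_2$. We have $U^\top P_iL^0U=2\Pi_i^2$ and $\mathcal S(GP_1G)=c_{12}P_1+c_{11}P_2$. So $\Pi_1$ has drift
$$-4\Pi_1^2+4c_{12}\Pi_1^2+4c_{11}\Pi_2^2+O(\epsilon\eta^2)=-4c_{11}(\Pi_1^2-\Pi_2^2)+O(\epsilon^{1/2}\eta^2).$$
Up to the same error, $\Pi_2$ has the opposite drift. Both diffusion coefficients are $O(\epsilon\eta)$. Hence $U^\top U=\Pi_1+\Pi_2$ moves by $O_P(\epsilon^{1/2})$.

Since $\operatorname{tr}(\Delta(\Pi_1^2-\Pi_2^2))=\operatorname{tr}(\Delta^2U^\top U)$, the drift of $\|\Delta\|_2^2$ is at most $-c_0\|\Delta\|_2^2+O(\eta^2)$. Therefore
$$\mathrm E\int_0^\tau\|\Delta\|_2^2\,dt=O(1). \tag{15}$$

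Next we show that $R=GJU$ is damped. Its martingale part is $-G\,d\mathcal N\,R-GJG\,d\mathcal N\,U$. By (6) and (11), its drift is
$$\begin{aligned}&-2GJL^0U-L^0R+G\,\mathcal C(GJG)\,U+O(\eta^3)\\&\qquad=-4c_{11}\big(R\,U^\top U+GU\Delta\big)-L^0R+O(\eta^3).\end{aligned}$$
The Itô term of $\|R\|_2^2$ is
$$\operatorname{tr}\big(R^\top\mathcal C(G^2)R\big)+2\operatorname{tr}\big(R^\top\mathcal C(G^2JG)U\big)+\operatorname{tr}\big(U^\top\mathcal C(GJG^2JG)U\big).$$
Since $\|\mathcal C(A)\|=O(\|A\|_1)$, this equals $2\operatorname{tr}(R^\top L^0R)+O(\eta^4)$. It cancels the contribution of $-L^0R$. So the drift of $\|R\|_2^2$ is at most
$$-c_0\|R\|_2^2+O(\eta^2\|\Delta\|_2^2+\eta^4).$$
With (15) and the Cauchy–Schwarz inequality, we obtain
$$\mathrm E\int_0^\tau\|R\|_2^2\,dt=O(\eta^2),\qquad \int_0^\tau\|R\|_2\,dt=O_P(1). \tag{16}$$

**The fourth power.** The Itô term of $\operatorname{tr}G^4$ is $4\operatorname{tr}(G^4\mathcal C(G^2))+2\operatorname{tr}(G^3\mathcal C(G^3))$. Its first part cancels the drift term $-8\operatorname{tr}(LG^4)$ up to $O(\epsilon^{9/2}\eta^6)$. The term containing $\Gamma$ is $O(\epsilon^5\eta^6)$. What remains of the drift is
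$$8\operatorname{tr}\big(G^3L^0\mathcal S(G^3)\big)-4\eta^3\operatorname{tr}(U^\top G^3U)+O(\epsilon^6\eta^6).$$
Now use the identities
$$2\mathcal S(G^3)=(\operatorname{tr}G^3)I-\operatorname{tr}(JG^3)J,$$
$$\operatorname{tr}(G^3L^0)=\operatorname{tr}(U^\top G^3U)+\operatorname{tr}(R^\top GR),\qquad \operatorname{tr}(G^3L^0J)=2\operatorname{tr}(R^\top G^2U).$$
They show that the whole drift is
$$4(\operatorname{tr}G^3-\eta^3)\operatorname{tr}(U^\top G^3U)+O(\epsilon^{9/2}\eta^6+\epsilon^2\eta^5\|R\|_2)=O(\epsilon^{9/2}\eta^6+\epsilon^2\eta^5\|R\|_2).$$
The diffusion coefficient is $O(\epsilon^5\eta^5)$. By (16) and $\eta\le\epsilon^3$, the trace $\operatorname{tr}G^4$ moves by $O_P(\epsilon^{9/2}\eta^4)$.

Thus, with probability tending to one, every inequality in (12) still holds at time $\tau$. On that event $\tau=T$. The estimates also show that, on events of probability tending to one, the final states are admissible with parameters $(u+k\ell,0)$. We take $D'=D_\tau$.

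**The potential.** Write $s=s_1P_1+s_2P_2$. The drift of $\mathbb Q_{\rm last}$ is $4(s_1\Pi_1^2+s_2\Pi_2^2)+O(\epsilon\eta)$. For a symmetric $k\times k$ matrix $A$, the quadratic variation of $\operatorname{tr}(A\,\mathbb Q_{\rm last})$ has rate
$$16\operatorname{tr}\big(A\Pi_1^2A\Pi_2+A\Pi_2^2A\Pi_1\big).$$
By (12) and (15), the time average of $\|\Pi_i-I/2\|$ over $[0,\tau]$ tends to $0$ in probability. By (13), $\langle s\rangle=(u+kv)\eta+o_P(\eta)$ at time $v/\eta^2$, uniformly in $v$. Hence the finite variation part of $Y$ converges to $(uv+kv^2/2)I$, and the quadratic variation of $\operatorname{tr}(AY)$ converges to $4v\operatorname{tr}A^2$. The martingale central limit theorem gives the stated limit. ∎

## Appendix B. Proof of Lemma 3

Let $\mathcal V_t$, $0\le t\le1$, be a Brownian motion with $\mathcal V_1=\mathcal V$. Put $D_t=D-\mathcal V_t$ and $dZ=-\mathcal S(G)\,dt$. Changing only the upper left block of $\mathbb G^{-1}$ gives
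$$d\mathbb G=\mathbb G\,d\mathcal V\,\mathbb G+\mathbb G\,\mathcal T(G)\,\mathbb G\,dt.$$
As long as $G$ and $U$ stay bounded, this is a state of $D_t$ with the same $\iota$.

Define a block scalar process $\Theta=\Theta_1P_1+\Theta_2P_2$ by $\Theta(0)=I$ and $\dot\Theta=-\varrho$, where $\varrho=\mathcal S(G\Theta G)$. Put
$$a=1-t+\mu,\qquad \tilde G=\Theta^{1/2}G\Theta^{1/2},\qquad \omega=(\Theta_1\Theta_2)^{-1}.$$
Stop when one of the following fails:
$$\tfrac14aI\prec\Theta\prec4aI,\qquad \operatorname{tr}|\tilde G|^3<(C_1+1)\eta^3,\qquad \|U^\top\Theta U\|<5. \tag{17}$$
Before that time, $\|G\|_3=O(\eta/a)$ and $\|U\|^2=O(1/a)$.

Using $d\mathcal V\,A\,d\mathcal V=(\mathcal S(A)+\mathcal T(A))\,dt$ and Hölder's inequality, we obtain the following bounds.

| Process | Drift | Diffusion coefficient |
|---|---|---|
| $\operatorname{tr}\lvert\tilde G\rvert^3$ | at most $O(\eta^5a^{-2})$ | $O(\eta^4a^{-1})$ |
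| $U^\top\Theta U$ | $O(\eta^2a^{-2})$ | $O(\eta a^{-1})$ |
| $\varrho$ | $O(\eta^4a^{-3})$ | $O(\eta^3a^{-2})$ |
| $\mathcal S(G)$ | $O(\eta^3a^{-3})$ | $O(\eta^2a^{-2})$ |
| $\mathbb Q_{\rm last}$ | $O(\eta a^{-2})$ | $O(a^{-1})$ |

The first three rows depend on cancellations. For the first, note that
$$d\tilde G=\sqrt\omega\,\tilde G\,d\mathcal V\,\tilde G+\omega\Big(\tilde G\mathcal T(\tilde G)\tilde G-\tfrac12\big(\mathcal S(\tilde G^2)\tilde G+\tilde G\mathcal S(\tilde G^2)\big)\Big)dt.$$
The last term contributes $-3\omega\operatorname{tr}(|\tilde G|^3\mathcal S(\tilde G^2))$, which cancels the $\mathcal S$-part of the bound (14). For the second and third rows, the Itô terms are $U^\top(\varrho+\mathcal T(G\Theta G))U$ and $\mathcal S\big(G(\varrho+\mathcal T(G\Theta G))G\big)$. Their $\varrho$-parts cancel the contribution of $\dot\Theta$.

Moreover,
$$d\big(\Theta-(1-t)\varrho\big)=-(1-t)\,d\varrho,\qquad d\big(Z-(1-t)\mathcal S(G)\big)=-(1-t)\,d\mathcal S(G).$$
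Since $a\ge\mu\ge\eta^2$, each of the six processes
$$\frac{\operatorname{tr}|\tilde G|^3}{\eta^3},\quad U^\top\Theta U,\quad \varrho,\quad \frac{\Theta-(1-t)\varrho}{\mu},\quad \frac{Z-(1-t)\mathcal S(G)}{\eta},\quad \eta\,\mathbb Q_{\rm last}$$
has drift $O(\eta^2a^{-2})$ and diffusion coefficient $O(\eta/a)$. For the first process the drift bound is one-sided.

We have $\int_0^1\eta^2a^{-2}dt\le1/\rho$. By Doob's inequality, with probability at least $1-C\rho^{-1/2}$, the first process increases by at most $1/8$ and the others move by at most $1/8$. On this event, since $\varrho(0)=\nu$,
$$\big(\tfrac58(1-t)+\tfrac38\mu\big)I\preceq\Theta\preceq\big(\tfrac98(1-t)+\tfrac{17}8\mu\big)I.$$
So all of (17) holds up to time $1$.

At time $1$ we have $\|Z\|\le2\eta$, $\|G\|=O(\eta/\mu)$ and $\|U\|^2=O(1/\mu)$. Thus $\|G\|\|Z\|=O(1/\rho)$. By enlarging $C$ we may assume that $\rho$ is large, so we can shift by $-Z$. This changes $\mathbb Q_{\rm last}$ by $O(1/(\rho\eta))$, and the total change in $\mathbb Q_{\rm last}$ has norm at most $1/\eta$. Now $Z=0$, and (7) gives the claim. ∎

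## Appendix C. The central case with identity covariance

Let $\Sigma=I$ and $M=0$. Then $G_{11}=(1-\alpha)^{-1}I_m$ and $G_{22}=y^{-1}I_n$, and the active constraint reads $\alpha=n/y$. The objective $y+my/(y-n)$ is minimized at $y=n+\sqrt{mn}$. This gives
$$x_+=(\sqrt m+\sqrt n)^2,\qquad \theta^{-1}=\sqrt m+\sqrt n,\qquad H=m^{-1/2}I_m\oplus n^{-1/2}I_n.$$
The scale in Theorem 1 is therefore
$$\frac\eta\theta=(\sqrt m+\sqrt n)\big(m^{-1/2}+n^{-1/2}\big)^{1/3},$$
which agrees asymptotically with Johnstone's scale [11]. Since $h_1/\eta\le\min(m,n)^{-1/3}$, the theorem applies whenever both dimensions tend to infinity.
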